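\documentclass[11pt, reqno]{amsart}
\usepackage{amsthm, amsmath, amsfonts, amssymb}
\evensidemargin \oddsidemargin\parindent=8mm

\newtheorem*{rem*}{Remark}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\renewcommand{\proofname}{\bf Proof}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\I{{\mathbb I}}
\def\U{{\mathcal U}}
\def\HH{{\mathcal H}}
\def\bz{\mathbf{z}}
\def\bZ{\mathbf{Z}}
\def\be{\mathbf{e}}
\def\bd{\mathbf{d}}
\def\by{\mathbf{y}}
\def\bo{\mathbf{o}}
\def\zero{\mathbf{0}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}

\begin{document}

\title[The area of a general random walk]
{The area of a general random walk: \\ the square root law and stable exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a random walk $S_i$, let $G(t)$ be the probability that
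$\sum_{i=1}^k (S_i-it)\ge 0$ for all $k$, and let $G_n(t)$ be the same
probability for $k\le n$. Vysotsky showed that $G(t)=\sqrt{1-t}\,e^{-t/2}$ for
standard exponential increments. We prove that for {\it every} nondegenerate
increment law with a finite mean $\mu$, the limit
$$\lim_{t\nearrow\mu} \frac{G(t)}{\sqrt{\mu-t}}$$
exists, and we determine exactly when it is positive. For positive walks this
happens if and only if the variance is finite. For walks attracted to a strictly
$\alpha$-stable law with positivity parameter $\rho\in(0,1)$, we prove that
$G_n(\mu)$ is regularly varying with index $-(1-\rho)/(1+\alpha\rho)$, and for
$\alpha>1$ we find the critical exponent of $G$. In particular,
$G_n(\mu)\sim cn^{-1/4}$ under the sole assumption of finite variance. We also
replace Vysotsky's limit theorem for uniform order statistics by an exact
formula valid for each sample size.
\end{abstract}
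\maketitle

\section{Introduction}
Take a random walk $S_i=X_1+\dots+X_i$ whose increments are distributed as a
nondegenerate random variable $X$, and put
$$G_n(t):=\P\biggl\{\min_{1\le k\le n}\frac{2}{k(k+1)}\sum_{i=1}^k S_i\ge t\biggr\},
\qquad G(t):=\lim_{n\to\infty}G_n(t).$$
The function $G$ governs the number of clusters in a one-dimensional gas of
sticky particles. With this application in mind, Vysotsky~\cite{V06} proved that
for standard exponential $X$,
\begin{equation}\label{old}
G(t)=\sqrt{1-t}\,e^{-t/2},\qquad 0\le t\le 1.
\end{equation}
Thus $G$ vanishes as a square root at the mean of $X$. We ask what remains of
this law when $X$ is arbitrary.

Most related work concerns the critical value $G_n(\mu)$, where $\mu=\E X$. This
is the persistence probability of an integrated random walk. Its order is
$n^{-1/4}$ for the simple walk (Sinai~\cite{Sinai}) and for all walks with finite
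variance (Dembo, Ding and Gao~\cite{DDG}). Denisov and Wachtel~\cite{DW} obtained
the sharp asymptotics $cn^{-1/4}$ assuming a moment of order $2+\delta$. For
infinite variance, the order is known when $X$ is bounded above~\cite{DDG}, and
the sharp asymptotics is known for certain right-exponential and right-continuous
walks~\cite{V14}. These walks can only be attracted to stable laws without
positive jumps. Profeta and Simon~\cite{PS} found the persistence exponent of
integrated strictly stable {\it processes}. The question whether it extends to
the domains of attraction is recorded as open in~\cite[Sec.~1.2]{BBT}.

Our first result needs no assumption besides the existence of the mean.

\begin{theo}\label{ROOT}
Let $\mu=\E X$ be finite, and put $m(x):=\E\min\{(X-\mu)^2,\,x|X-\mu|\}$. Then
there exists a finite limit
$$C_X:=\lim_{t\nearrow\mu}\frac{G(t)}{\sqrt{\mu-t}}.$$
It is positive if and only if
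\begin{equation}\label{crit}
\E\biggl[\frac{(X-\mu)^2}{m(X-\mu)};\,X>\mu\biggr]<\infty.
\end{equation}
If $X$ is bounded below, then \eqref{crit} is equivalent to $\E X^2<\infty$.
\end{theo}

Condition \eqref{crit} means that the ascending ladder height of $S_i-i\mu$ is
integrable; see the remark in Sec.~\ref{Sec Root}. The second result shows what
replaces the square root for heavy tails. It answers the question above for
random walks, in the whole range of parameters.

\begin{theo}\label{STABLE}
Suppose that for some $\mu\in\R$ and $b_n>0$, the variables $(S_n-n\mu)/b_n$
converge in law to $L_1$, where $L$ is a strictly $\alpha$-stable L\'evy process,
$0<\alpha\le2$, with $\rho:=\P\{L_1>0\}\in(0,1)$. Put
$$\theta:=\frac{1-\rho}{1+\alpha\rho}.$$
Then $G_n(\mu)$ is regularly varying with index $-\theta$. If $\alpha>1$, then
$G(\mu-\eps)$ is regularly varying as $\eps\searrow0$ with index
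$\alpha\theta/(\alpha-1)$, and the limits
$$D:=\lim_{n\to\infty}\frac{G(\mu-b_n/n)}{G_n(\mu)},\qquad
\Phi(\lambda):=\lim_{n\to\infty}\frac{G_n(\mu-\lambda b_n/n)}{G_n(\mu)},\quad\lambda\ge0,$$
exist, belong to $(0,\infty)$, and are determined by the law of $L$.
\end{theo}

For example, the exponent of $G$ equals $1/(\alpha(\alpha-1))$ for a positive walk
with $1<\alpha\le 2$. Together the two theorems remove the extra moment
required in~\cite{DW}, and they describe the critical window explicitly.

\begin{cor}\label{VAR}
If $X$ has a finite variance $\sigma^2$, then for every $\lambda\ge0$,
$$G_n\Bigl(\mu-\frac{\lambda\sigma}{\sqrt n}\Bigr)\sim
\frac{\sqrt3\,\Gamma(1/4)}{2^{7/4}\pi}\,C_X\sqrt\sigma\,\Phi(\lambda)\,n^{-1/4},$$
where $C_X>0$ and
$$\Phi(\lambda)=1+\frac{2^{9/4}}{\Gamma(1/4)}\int_0^1\!\!\int_0^\infty
\bigl(1-e^{-\lambda y-\lambda^2u/2}\bigr)\,y^{3/2}u^{-5/2}e^{-2y^2/u}\,dy\,du.$$
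\end{cor}

We do not obtain a closed expression for $G(t)$ for general $X$. However,
\eqref{old} turns out to be the case of equality in a bound valid for all
log-concave tails (Proposition~\ref{BOUND}). The second result of~\cite{V06} is
that the probability in the next theorem tends to \eqref{old}. We compute it for
each $n$, which gives a second order analogue of Daniels' formula~\cite{Dan}.

\begin{theo}\label{ORDER}
Let $U_{1,n}\le\dots\le U_{n,n}$ be an ordered uniform sample from $[0,1]$, and
write $\sqrt{1-t}\,e^{-t/2}=\sum_{j\ge0}\beta_jt^j$. Then for all $n\ge1$ and
$0\le t\le1$,
$$\P\biggl\{\min_{1\le k\le n}\frac{2n}{k(k+1)}\sum_{i=1}^kU_{i,n}\ge t\biggr\}
=\sum_{j=0}^n\frac{n!}{(n-j)!\,n^j}\,\beta_jt^j.$$
\end{theo}

Here is the plan. Sec.~\ref{Sec Slopes} contains a quadratic identity, which is
the source of the square root. In Sec.~\ref{Sec Tame} we show that the killed
area process has, up to a factor, at most one monotone harmonic function of
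moderate growth. The identity fixes this factor, and Theorem~\ref{ROOT} follows in
Sec.~\ref{Sec Root}. In Sec.~\ref{Sec Stable} we apply the same uniqueness to the
stable process and get Theorem~\ref{STABLE}. The explicit formulas are derived
in Sec.~\ref{Sec Explicit}. The letters $c$ and $C$ stand for positive constants
that may change from line to line.

\section{``Intervals of slopes'' and bounds for $G(t)$}\label{Sec Slopes}
In this section $\mu=\E X$ is finite and $t<\mu$. Let $J$ and $J'$ be independent
of each other and of the walk, and distributed as
$$\sup_{j\ge0}\frac1{j+1}\sum_{i=1}^j(it-S_i)\in[0,\infty).$$
Conditioning on the first step gives
\begin{equation}\label{G=J}
G(t)=\P\{X_1-t\ge J\}.
\end{equation}

\begin{lem}\label{FLUX}
We have $\E(S_n-nt-J-J')^+\le n(\mu-t)$ for all $n\ge1$, with equality for $n=1$.
\end{lem}

\begin{prop}\label{BOUND}
If the function $\P\{X\ge x\}$ is log-concave on $[t,\infty)$, then
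$$G(t)\ge\P\{X\ge t\}\sqrt{\frac{\mu-t}{\E(X-t)^+}}.$$
If it is log-convex there, then the reverse inequality holds.
\end{prop}

For standard exponential $X$ both inequalities apply, and they yield \eqref{old}.

\begin{proof}[{\bf Proof of Proposition~\ref{BOUND}}]
Put $f(x):=\P\{X\ge t+x\}$. Log-concavity implies $f(x+y)f(0)\le f(x)f(y)$ for
$x,y\ge0$. By Lemma~\ref{FLUX} and \eqref{G=J},
$$\mu-t=\E\int_0^\infty f(J+J'+y)\,dy\le\frac{(\E f(J))^2}{f(0)^2}\int_0^\infty f(y)\,dy
=\frac{G(t)^2}{f(0)^2}\,\E(X-t)^+.$$
In the log-convex case the inequalities are reversed.
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{FLUX}}]
We tilt the area by a linear function, locate its minimum, and integrate over
the slope. This idea is due to Dembo, Ding and Gao~\cite{DDG}, who used it for
centered walks on a finite interval. In the stationary setting it gives an
identity.

Let $X_k$, $k\in\Z$, be i.i.d., and put $\xi_k:=X_k-t$. Define two-sided sequences
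by $D_k-D_{k-1}=\xi_k$, $B_{k+1}-B_k=D_k$, and $B_0=D_0=0$. Then
$$\inf_{j>k}\frac{B_j-B_k}{j-k}=D_k-J_k^+,\qquad
\sup_{j<k}\frac{B_k-B_j}{k-j}=D_{k-1}+J_k^-,$$
where $J_k^\pm:=\sup_{j\ge0}\frac{-1}{j+1}\sum_{i=1}^j(\xi_{k\pm1}+\dots+\xi_{k\pm i})$
are distributed as $J$. Hence $k$ minimizes $j\mapsto B_j-yj$ if and only if $y$
belongs to the {\it interval of slopes}
$$I_k:=[D_{k-1}+J_k^-,\,D_k-J_k^+].$$
This interval may be empty, and its length is $|I_k|=(\xi_k-J_k^--J_k^+)^+$.

By the law of large numbers, $B_j/|j|\to\infty$ as $|j|\to\infty$. So the bounded
intervals $I_k$ cover $\R$. Minimizers increase with $y$, so the intervals are
placed in increasing order and meet only at endpoints. In particular, $I_l$ is
nonempty for arbitrarily large $l$. For nonempty $I_k$ and $I_l$ with $k<l$,
$$|I_{k+1}|+\dots+|I_l|=\max I_l-\max I_k,\qquad D_{l-1}\le\max I_l\le D_l.$$
Divide by $l$ and let $l\to\infty$. The ergodic theorem gives $\E|I_1|=\mu-t$,
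which is the claim for $n=1$.

If $D_0+J_1^-<y<D_n-J_n^+$, then all minimizers lie in $\{1,\dots,n\}$. Therefore
$(D_n-D_0-J_1^--J_n^+)^+\le|I_1|+\dots+|I_n|$. Since $D_n-D_0$, $J_1^-$ and $J_n^+$
are independent, the inequality follows by taking expectations.
\end{proof}

\section{Properties of ``tame'' functions and uniqueness}\label{Sec Tame}
We treat two cases at once. Either $S$ is a nondegenerate random walk and
$A_s:=\sum_{i=1}^sS_i$, or $S$ is a strictly $\alpha$-stable process with
$0<\rho<1$ and $A_s:=\int_0^sS_u\,du$. In both cases increasing events are
positively correlated (Harris' inequality; for the process it follows by
discretization). For the process, $A_1$ is distributed as a positive multiple of
$S_1$, whose support is $\R$. Hence
\begin{equation}\label{support}
\P\{A_1>1,\,S_1>1\}>0,\qquad\P\{A_1<0,\,S_1<0\}>0.
\end{equation}

Points of $\R^2$ are set in bold and compared coordinate-wise, with
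$\zero:=(0,0)$ and $\one:=(1,1)$. Under $\P_\bz$, where $\bz=(x,v)$, we consider
the Markov process
$$\bZ_s:=(x+sv+A_s,\;v+S_s).$$
For $N\le\infty$, let $\Omega_N$ be the event that its first coordinate is
nonnegative at all times $0\le s\le N$. For $\eps\ge0$, define $\bZ^\eps$ and
$\Omega^\eps_N$ in the same way with $S_s+\eps s$ in place of $S_s$. Put
$$h_N^\eps(\bz):=\P_\bz(\Omega_N^\eps),\qquad h_N:=h_N^0,\qquad
Q_nu(\bz):=\E_\bz[u(\bZ_n);\Omega_n].$$
We also write $u^\bd:=u(\cdot+\bd)$ and $R_n:=\sup_{s\le n}|S_s|$. The function
$h_N^\eps(\bz)$ is nondecreasing in $\bz$ and $\eps$. For a walk,
$G_n(-\eps)=h_n^\eps(\zero)$. By Harris' inequality,
\begin{equation}\label{forever}
h_\infty^\eps(\bz)\ge h_n(\bz)\,\P\{S_s+\eps s\ge0\text{ for all }s\ge n\},\qquad v\ge0.
\end{equation}
For the stable process we have the scaling relation
\begin{equation}\label{scaling}
h_N^\eps(x,v)=h_{sN}^{\eps s^{1/\alpha-1}}\bigl(s^{1+1/\alpha}x,\,s^{1/\alpha}v\bigr),\qquad s>0.
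\end{equation}

Fix a nondecreasing sequence $b_n>0$ and a nonincreasing sequence $w_n>0$. The
following conditions are assumed throughout the section.
\begin{itemize}
\item[(B1)] $b_{2n}\le K_0b_n$ and $b_{K_0n}\ge2b_n$ for some integer $K_0$ and all $n$.
\item[(B2)] $\P\{R_\tau>b_j\}\le C\,\E\tau/j$ for all $j$ and all bounded
integer-valued stopping times $\tau$.
\item[(W)] $w_n\le C(j/n)^\gamma w_j$ for some $\gamma\in(0,1)$ and all $n\le j$,
and $h_n(\bz)=O(w_n)$ for each $\bz$.
\end{itemize}
One more condition is used only where mentioned.
\begin{itemize}
\item[(B3)] $\varliminf_n\P\{S_n\ge cb_n\}>0$ for some $c>0$.
\end{itemize}

Condition (B2) is a form of Pruitt's inequality~\cite{Pruitt}. For a walk, it holds
as soon as $n\chi(b_n)$ is bounded, where
$$\chi(r):=\E\min\{1,X^2/r^2\}+r^{-1}\bigl|\E[X;|X|\le r]\bigr|.$$
Indeed, take a smooth $f\ge0$ with $f(0)=0$ and $f=1$ outside $(-1,1)$. By Taylor's
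formula, $\E f((x+X)/r)-f(x/r)\le C\chi(r)$ for all $x$. Stopping at $\tau$ or at
the exit from $[-r,r]$, whichever comes first, we get
$\P\{R_\tau>r\}\le C\chi(r)\E\tau$. For the stable process, Dynkin's formula gives
the same bound with $r^{-\alpha}$ in place of $\chi(r)$.

Put $\be_j:=(jb_j,b_j)$. Let $\U_n$ be the class of nondecreasing Borel functions
$u:\R^2\to[0,\infty)$ such that
$$u(\be_j)\le1/w_j\quad\text{for all }j\ge n.$$
It has a largest element $u_n^*(\bz):=\min\{1/w_j:j\ge n,\ \bz\le\be_j\}$. We call
positive multiples of the elements of $\U_1$ {\it tame}. Let $\HH$ be the set of
tame functions $V$ that are harmonic, that is, $Q_nV=V$ for all $n\in\N$. Finally,
put
$$\kappa_n(\bz):=\frac1{nw_n}\sum_{k=0}^{n-1}h_k(\bz),\qquad
\kappa(\bz):=\varlimsup_{n\to\infty}\kappa_n(\bz),\qquad\eta:=\frac{1-\gamma}2.$$
By (W), $\sum_{k=1}^nw_k\le Cnw_n$ and $nw_n\to\infty$. Since $h_k$ is nonincreasing in
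$k$, we get
\begin{equation}\label{kappa}
h_n\le h_{\lfloor n/2\rfloor}\le2\kappa_nw_n,\qquad
\kappa\le C\varlimsup_{n\to\infty}h_n/w_n<\infty.
\end{equation}
In the next two lemmata, $n$ is so large that $(x+nv,v)\le\be_n$. The constants do
not depend on $\bz$, $n$ or $u$.

\begin{lem}\label{TAILS}
Let $u\in\U_n$ and $K\in\N$. Then $u(\bZ_n+\be_n)\le CK^\gamma/w_n$ on the event
$\{R_n\le b_{Kn}\}$, and
$$\E_\bz\bigl[u(\bZ_n+\be_n);\,\Omega_n,\,R_n>b_{Kn}\bigr]\le CK^{\gamma-1}\kappa_n(\bz).$$
In particular, $Q_nu^{\be_n}(\bz)\le C\kappa_n(\bz)$. Moreover,
$\E\,u\bigl(a(1+R_k)\one\bigr)<\infty$ for all $a>0$ and $k\in\N$.
\end{lem}

\begin{lem}[{\bf Smoothing property}]\label{SMOOTH}
Suppose that $l\in\N$, $q,r>0$ and $\by\in\R^2$ satisfy
\begin{equation}\label{lowhigh}
\P_\zero\{\bZ_l\le\by\}\ge q,\qquad\P_\zero\{\bZ_l\ge\by+(0,r)\}\ge q.
\end{equation}
If $u\in\U_n$, $p\in\N$, $pr\le b_n$ and $\zero\le\bd\le p\,(nr,r)$, then
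$$Q_n(u^\bd-u)(\bz)\le C\kappa_n(\bz)\Bigl(\frac{p^2l}{qn}\Bigr)^\eta.$$
\end{lem}

For $l=1$, condition \eqref{lowhigh} always holds with some $q,r,\by$. For a walk
this is because $\bZ_1=(X_1,X_1)$ is nondegenerate, and for the process it follows
from \eqref{support}. So for each $a>0$, each $\bz$ and all large $n$,
\begin{equation}\label{fixed}
\sup_{u\in\U_n}Q_n\bigl(u^{(na,a)}-u\bigr)(\bz)\le C_a\,\kappa_n(\bz)\,n^{-\eta}.
\end{equation}

\begin{lem}\label{LOWER}
Let $V\in\HH$ and $V\not\equiv0$. Then $\varliminf_nw_nV(\be_n)>0$. Under {\rm(B3)},
we also have $c\kappa\le V\le C\kappa$ on $\R^2$, with constants depending on $V$.
\end{lem}

We postpone the proofs of these three lemmata and first draw the conclusion.

\begin{prop}\label{UNIQUE}
{\rm(a)} Under {\rm(B3)}, any two nonzero elements of $\HH$ are proportional.

{\rm(b)} Let $0\le\eps_i\to0$ and $N_i\to\infty$. Assume $N_i\equiv\infty$ for a walk,
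and $\eps_i\equiv0$ for a process with $\alpha\le1$. If
$u_i:=a_ih_{N_i}^{\eps_i}\in\U_1$ for some numbers $a_i>0$, then a subsequence of
$u_i$ converges at every point to an element of $\HH$.
\end{prop}

\begin{proof}[{\bf Proof of Proposition~\ref{UNIQUE}}]
(a) We use the subtraction argument familiar from Martin boundary theory. The
difficulty is that a difference of monotone functions need not be monotone.

Let $V_1,V_2\in\HH$ be nonzero. Take the largest $a\ge0$ such that
$W:=V_1-aV_2\ge0$. Then $Q_nW=W$ and $W\le V_1$. Moving the starting point by
$\bd=(d_1,d_2)\ge\zero$ enlarges $\Omega_n$ and moves $\bZ_n$ by
$\bd_n:=(d_1+nd_2,d_2)$. As $W\ge0$ and $V_1$ is nondecreasing,
$$W(\bz+\bd)\ge Q_nW^{\bd_n}(\bz)\ge W(\bz)-a\,Q_n\bigl(V_2^{\bd_n}-V_2\bigr)(\bz).$$
The last term tends to zero by \eqref{fixed}. Thus $W$ is nondecreasing, and
$W\in\HH$. If $W\not\equiv0$, then Lemma~\ref{LOWER} gives $W\ge c\kappa\ge c'V_2$,
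contrary to the choice of $a$.

(b) Pass to a subsequence that converges on $\Z^2$. Put $V:=\varliminf u_i$ and
$\overline V:=\varlimsup u_i$; both belong to $\U_1$. Fix $n$. By the Markov property,
$$Q_nu_i(\bz)\le a_ih^{\eps_i}_{N_i+n}(\bz)\le u_i(\bz)
=\E_\bz\bigl[a_ih_{N_i-n}^{\eps_i}(\bZ_n^{\eps_i});\,\Omega_n^{\eps_i}\bigr].$$
The last integrand is at most $u_i(\mathbf Y_i)$, where $\mathbf Y_i\to\bZ_n$ and
$\mathbf Y_i\le a(1+R_n)\one$ for some $a$ and all large $i$. This is obvious if
$N_i=\infty$. Otherwise it follows from \eqref{scaling} with $s=N_i/(N_i-n)$, since
$\eps_is^{1/\alpha-1}\le\eps_i$.

There is an integer point between $\bZ_n+\one$ and $\bZ_n+(2,2)$, so
$\varlimsup u_i(\mathbf Y_i)\le V(\bZ_n+(2,2))$. Also, $\Omega_n^\eps$ decreases to
$\Omega_n$ as $\eps\searrow0$. Fatou's lemma, applied in both directions with the
integrable majorant $u_1^*(a(1+R_n)\one)$, gives
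$$Q_nV\le V\le\overline V\le Q_nV^{(2,2)}.$$
By \eqref{fixed}, $V=\overline V=\lim_nQ_nV$. The sequence $V,Q_1V,Q_2V,\dots$ is
nonincreasing and tends to $V$, hence it is constant.
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{TAILS}}]
Let $j\ge n$. On $\{R_n\le b_j\}$ we have $\bZ_n+\be_n\le3\be_j\le\be_{K_0^2j}$. So
$u(\bZ_n+\be_n)\le C(j/n)^\gamma/w_n$ there. Let $\tau$ be the minimum of $n$ and the
first integer $k\ge0$ for which $\Omega_k$ fails. Then $\E\tau=nw_n\kappa_n(\bz)$, and
(B2) gives
$$\P_\bz\{\Omega_n,\,R_n>b_j\}\le C(n/j)\,w_n\kappa_n(\bz).$$
Summing over the events $\{b_j<R_n\le b_{2j}\}$ with $j=2^iKn$, $i\ge0$, we obtain
the main bound. The case $K=1$ and \eqref{kappa} give the bound on $Q_nu^{\be_n}$.
The last claim follows by the same summation, because
$u(a(1+b_j)\one)=O(j^\gamma)$ and $\P\{R_k>b_j\}\le Ck/j$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{SMOOTH}}]
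Put $\delta:=(p^2l/(qn))^{1/2}$. By Lemma~\ref{TAILS} we may assume $\delta\le1/3$, so
that $n\ge9l$. We claim that for every nondecreasing Borel $f:\R^2\to[0,1]$,
\begin{equation}\label{sperner}
\E_\bz\bigl[f(\bZ_n+\bd)-f(\bZ_n)\bigm|S_s,\ s\le\lfloor n/2\rfloor\bigr]\le C\delta.
\end{equation}
The argument follows Erd\H{o}s' solution of the Littlewood--Offord
problem~\cite{Erdos}. Decompose $f$ over its level sets, and split the shift
$p\,(nr,r)$ into $4p$ shifts by $\bd':=(nr,r)/4$. It then suffices to bound by
$C\sqrt{l/(qn)}$ the conditional probability of
$\{\bZ_n\notin B,\ \bZ_n+\bd'\in B\}$, for any increasing Borel set $B$.

Take $M:=\lfloor n/(4l)\rfloor$ consecutive time blocks of length $l$, starting at
$\lfloor n/2\rfloor$. A block that ends at time $s\le 3n/4$ contributes
$(A'+(n-s)S',S')$ to $\bZ_n$, where $(A',S')$ is an independent copy of $(A_l,S_l)$.
By \eqref{lowhigh} these copies can be sampled as follows. Each block is declared
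active with probability $2q$. An active block receives a ``low'' value $\le\by$
and a ``high'' value $\ge\by+(0,r)$, and a fair coin chooses between them. Inactive
blocks are sampled from the remaining part of the law.

Condition on everything but the coins of the $M'$ active blocks. Turning one coin
from low to high increases $\bZ_n$ by at least $\bd'$. Hence the outcomes of the
coins that produce our event form an antichain. By Sperner's theorem their
probability is at most $C(1+M')^{-1/2}$. As $M'$ is binomial,
$\E(1+M')^{-1/2}\le(2qM)^{-1/2}$, and \eqref{sperner} is proved.

Now let $\Lambda:=CK^\gamma/w_n$ be the bound from Lemma~\ref{TAILS}, and apply
\eqref{sperner} to $f=\min\{u/\Lambda,1\}$. Using \eqref{kappa}, we get
$$Q_n(u^\bd-u)(\bz)\le C\Lambda\,h_{\lfloor n/2\rfloor}(\bz)\,\delta+CK^{\gamma-1}\kappa_n(\bz)
\le C\kappa_n(\bz)\bigl(K^\gamma\delta+K^{\gamma-1}\bigr).$$
The choice $K=\lceil1/\delta\rceil$ gives the result.
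\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{LOWER}}]
Let $V(\bz)>0$. By Lemma~\ref{TAILS} there is a $K$ such that, for large $n$, the
event $\{R_n>b_{Kn}\}$ contributes at most one half of $Q_nV(\bz)=V(\bz)$. Then
$V(\bz)/2\le h_n(\bz)V(2\be_{Kn})$. By (W) and (B1) we get $V(\be_{K_0Kn})\ge c/w_n$.
The first claim follows from (W) and monotonicity.

The bound $V\le C\kappa$ is contained in Lemma~\ref{TAILS}. Now assume (B3). By (B1)
and (B2), there are constants $c_1,C_1$ with $\P\{S_n\ge c_1b_n,\ R_n\le C_1b_n\}\ge c_1$
for large $n$. If the corresponding event occurs in each of $k$ consecutive blocks
of length $n$, then
$$S_{kn}\ge kc_1b_n,\qquad A_{kn}\ge nb_n\bigl(c_1k(k-1)/2-C_1k\bigr).$$
Fix $k$ so large that these bounds imply $(A_{kn},S_{kn})\ge2\be_n$. Then for each
$\bz$ and all large $n$ we have $\P_\bz\{\bZ_{kn}\ge\be_n\}\ge c_1^k$. By Harris'
inequality,
$$V(\bz)=Q_{kn}V(\bz)\ge c_1^k\,h_{kn}(\bz)V(\be_n)\ge c\,h_{kn}(\bz)/w_n,$$
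with $c$ independent of $\bz$. Thus $\varlimsup_nh_n(\bz)/w_n\le CV(\bz)$, and
\eqref{kappa} completes the proof.
\end{proof}

\section{The square root law for $G(t)$}\label{Sec Root}
Subtracting $\mu$ from $X$ and $t$, we assume $\mu=0$ and write $t=-\eps$. The
functions $m(x)$ and $x/m(x)$ are continuous and nondecreasing for $x>0$. Define
$b_n$ by $b_n^2=n\,m(b_n)$. Then
$$\sqrt{j/n}\le b_j/b_n\le j/n,\qquad n\le j,$$
so (B1) holds. Since $\E X=0$, we have $\chi(r)\le2m(r)/r^2$, so (B2) holds too. The
sequence $b_n$ is the $K$-function of Klass, who proved in~\cite{Klass} that
\begin{equation}\label{klass}
cb_n\le\E|S_n|=2\,\E S_n^+\le Cb_n,\qquad n\ge1.
\end{equation}
We take $w_n:=\sqrt{b_n/n}=\sqrt{m(b_n)/b_n}$. By the definition of $J$,
$$F_\eps(x):=\P\{J\le x\}/\sqrt\eps=h_\infty^\eps(x,x)/\sqrt\eps.$$

\begin{lem}\label{APRIORI}
Condition {\rm(W)} holds. There is an integer $K$ such that
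\begin{equation}\label{apriori}
h_\infty^\eps(\be_j)/\sqrt\eps\le2F_\eps(b_{Kj})\le C/w_j,\qquad\eps>0,\ j\ge1.
\end{equation}
\end{lem}

\begin{lem}\label{UP}
Condition \eqref{crit} implies {\rm(B3)}.
\end{lem}

\begin{proof}[{\bf Proof of Theorem~\ref{ROOT}}]
By Lemma~\ref{APRIORI} and Proposition~\ref{UNIQUE}(b), any sequence $\eps\searrow0$
has a subsequence along which $h_\infty^\eps/\sqrt\eps$ tends pointwise to some
$V\in\HH$. Along it, $G(-\eps)/\sqrt\eps\to V(\zero)$ and $F_\eps(x)\to F(x):=V(x,x)$.
The equality in Lemma~\ref{FLUX} reads
\begin{equation}\label{norm}
\E\,\phi_\eps(X+\eps)=1,\qquad\phi_\eps(x):=\iint(x-y-y')^+\,dF_\eps(y)\,dF_\eps(y').
\end{equation}
For $x>0$ we have $\frac x2F_\eps(x/4)^2\le\phi_\eps(x)\le xF_\eps(x)^2$.

Suppose that $V\not\equiv0$. By Lemma~\ref{LOWER} and \eqref{apriori},
$F(b_{Kj})\ge c/w_j$ for large $j$. This means that $F(x)^2\ge cx/m(x)$ for large $x$.
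Fatou's lemma in \eqref{norm} gives $\E[XF(X/4)^2;X>0]\le2$, and \eqref{crit} follows.
So if \eqref{crit} fails, then every limit $V$ vanishes and $C_X=0$.

Now suppose that \eqref{crit} holds. By \eqref{apriori}, $F_\eps(x)^2\le Cx/m(x)$ for
$x\ge1$. Hence, for $\eps\le1$, the variables $\phi_\eps(X+\eps)$ have the integrable
majorant $C+C\,\I_{\{X>1\}}X^2/m(X)$. The measures $dF_\eps$ on $[0,\infty)$ converge
vaguely to $dF$, so $\phi_\eps$ converges locally uniformly. Passing to the limit in
\eqref{norm}, we get
$$\E\iint(X-y-y')^+\,dF(y)\,dF(y')=1.$$
Thus $V\not\equiv0$. By Lemma~\ref{UP} and Proposition~\ref{UNIQUE}(a), all
subsequential limits are proportional. The last equality shows that they
coincide, so the limit $C_X=V(\zero)$ exists. To see that it is positive, choose
$\bz$ with $V(\bz)>0$ and $r>0$ with $\P\{X\ge r\}>0$. For large $n$ we have
$V(\zero)=Q_nV(\zero)\ge\P\{X\ge r\}^nV(\bz)>0$.

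Finally, $\E X^2<\infty$ clearly implies \eqref{crit}. Write $m=m_++m_-$, separating
the contributions of $\{X>0\}$ and $\{X<0\}$. Note that
$\min\{x^2,xy\}/m(y)\le x^2/m(x)$ for $x,y>0$. If \eqref{crit} holds and
$m(\infty)=\E X^2=\infty$, then dominated convergence gives $m_+(y)/m(y)\to0$ as
$y\to\infty$. So $m_-\sim m$ is unbounded, and $X$ is not bounded below.
\end{proof}

\begin{rem*}
The last argument shows that $m$ can be replaced by $m_-$ in \eqref{crit}. In this
form, \eqref{crit} is Chow's criterion~\cite{Chow} for the ascending ladder height
to have a finite mean.
\end{rem*}

\begin{proof}[{\bf Proof of Lemma~\ref{APRIORI}}]
By \eqref{klass}, there is an integer $k$ with $\E S_{kj}^+\ge3b_j$ for all $j$. In
Lemma~\ref{FLUX} take $n=kj$ and keep only the event $\{J,J'\le b_j\}$. This gives
$F_\eps(b_j)^2\,b_j\le kj$, that is, $F_\eps(b_j)\le C/w_j$. Since
$w_n\le(j/n)^{1/4}w_j$ for $n\le j$, the second inequality in \eqref{apriori} holds
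for any fixed $K$.

By (B2), there is an integer $k'$ with $\P\{R_j\le b_{k'j}\}\ge1/2$ for all $j$. On this
event, the process started at $2b_{k'j}\one$ keeps its second coordinate at least $b_j$
until time $j$. So it survives and arrives at a point $\ge\be_j$. This proves the
first inequality in \eqref{apriori} with $K=K_0k'$.

For (W), it remains to bound $h_n(\bz)$, and we may assume $v\ge0$. Put
$\eps:=2\,\E|S_n|/n$. The maximal inequality for the reverse martingale $S_k/k$
gives $\P\{\sup_{k\ge n}|S_k|/k>\eps\}\le1/2$. By \eqref{forever}, \eqref{apriori} and
\eqref{klass}, $h_n(\bz)\le2h_\infty^\eps(\bz)=O(\sqrt\eps)=O(w_n)$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{UP}}]
As $x/m(x)$ is nondecreasing, \eqref{crit} implies
$$n\,\E[X;X>b_n]\le b_n\,\E[X^2/m(X);X>b_n]=o(b_n).$$
Put $Y_n:=\sum_{i=1}^nX_i\I_{\{|X_i|\le b_n\}}$. By the definition of $b_n$, we have
$|\E Y_n|\le b_n$ and $\operatorname{Var}Y_n\le b_n^2$. Since
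$S_n\le Y_n+\sum_{i=1}^nX_i\I_{\{X_i>b_n\}}$, the Cauchy--Schwarz inequality gives
$$\E S_n^+\le ab_n+\sqrt2\,b_n\,\P\{S_n\ge ab_n\}^{1/2}+o(b_n),\qquad a>0.$$
For small $a$, comparison with \eqref{klass} proves (B3).
\end{proof}

\section{Stable limits and regular variation of $G(t)$}\label{Sec Stable}
We work under the assumptions of Theorem~\ref{STABLE} with $\mu=0$. The sequence
$b_n$ is regularly varying with index $1/\alpha$, and we replace it by an equivalent
nondecreasing one; see~\cite{BGT} for this and other facts on regular variation.
Conditions (B1) and (B3) are clear. The classical criterion for convergence of
triangular arrays shows that $n\chi(b_n)$ is bounded, which gives (B2). The process
$L$ satisfies (B1)--(B3) with the sequence $n^{1/\alpha}$. We mark its survival
probabilities by a hat. Theorem~A of Profeta and Simon~\cite{PS}, applied to $-L$,
implies that
\begin{equation}\label{ps}
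\hat h_N(x,v)=N^{-\theta+o(1)},\qquad N\to\infty,\quad x>0.
\end{equation}

Fix $\lambda\ge0$ and $T\in(0,\infty]$ with $(\lambda,T)\ne(0,\infty)$. Let $\eps_n\ge0$
satisfy $n\eps_n/b_n\to\lambda$. If $\alpha\le1$, all drifts in this section are
taken to be zero. For small $s>0$ put
$$N:=\lfloor Tn\rfloor,\quad k:=\lfloor sn\rfloor,\quad p_n:=h_n(\zero),\quad
g_n:=h_N^{\eps_n}(\zero),\quad
\hat u_s^{\lambda,T}:=\hat h_{T/s-1}^{\lambda s^{1-1/\alpha}}.$$
The idea is to cut the path at time $k$. Before that time the drift is
negligible, and after it the invariance principle applies. This is made precise
by four lemmata, whose proofs close the section.

\begin{lem}\label{INV}
If $(x_n,v_n)$ tends to a continuity point $(x,v)$ of $\hat h_T^\lambda$, then
$$h_N^{\eps_n}(nb_nx_n,\,b_nv_n)\to\hat h_T^\lambda(x,v).$$
For finite $T$ this holds with any integers $N\sim Tn$.
\end{lem}

\begin{lem}\label{GAUGE}
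Condition {\rm(W)} holds for the walk with $w_n=p_n$, and for the process with
$w_n=\hat h_n(\one)$. There are $c$ and $j_1$ such that for the walk,
$c\,h_{N-j}^{\eps_n}/g_n\in\U_j$ whenever $n$ is large and $j_1\le j\le N$.
\end{lem}

\begin{lem}\label{RATIO}
As $s\to0$, the functions $\hat u_s^{\lambda,T}/\hat u_s^{\lambda,T}(\one)$ converge
pointwise and locally boundedly to a nondecreasing function $H$. It is harmonic
for the process and does not depend on $(\lambda,T)$.
\end{lem}

\begin{lem}\label{DRIFT}
We have $\displaystyle\lim_{s\to0}\varlimsup_{n\to\infty}
\bigl|1-Q_kh_{N-k}^{\eps_n}(\zero)/g_n\bigr|=0$.
\end{lem}

\begin{prop}\label{WINDOW}
The following limits exist, coincide, and belong to $(0,\infty)$:
$$\Psi(\lambda,T):=\lim_{n\to\infty}\frac{g_n}{p_n}
=\lim_{s\to0}\frac{\hat u_s^{\lambda,T}(\one)}{\hat u_s^{0,1}(\one)}.$$
\end{prop}

\begin{proof}[{\bf Proof of Proposition~\ref{WINDOW}}]
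Let $\nu_k$ be the law of $(A_k/(kb_k),S_k/b_k)$ under $\P_\zero(\,\cdot\,|\Omega_k)$.
Put $u_{n,s}(x,v):=h_{N-k}^{\eps_n}(kb_kx,b_kv)$, so that
$Q_kh_{N-k}^{\eps_n}(\zero)=p_k\int u_{n,s}\,d\nu_k$.

For $K\in\N$, let $B:=[-M,M]^2$ with $M:=\sup_jb_{Kj}/b_j$. By Lemma~\ref{GAUGE},
$\kappa_j(\zero)$ is bounded. Lemma~\ref{TAILS}, applied to the constant $1/p_k$ and
to $c\,h_{N-k}^{\eps_n}/g_n$, gives
\begin{equation}\label{box}
\nu_k(\R^2\setminus B)\le CK^{\gamma-1},\qquad
p_k\int_{\R^2\setminus B}u_{n,s}\,d\nu_k\le CK^{\gamma-1}g_n.
\end{equation}
In particular, the laws $\nu_k$ are tight. By Harris' inequality and
\eqref{support}, $\nu_k\{\bz\ge\one\}\ge c$ for large $k$. As $H(\one)=1$, we get
$\int_BH\,d\nu_k\ge c/2$ for large $K$ and $k$.

Every limit point $\nu$ of $\nu_k$ has a density bounded by a constant $C$. To see
this, condition on the first half of the path. For any rectangle $\Pi$,
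$$\nu_k(\Pi)\le\frac{p_{\lfloor k/2\rfloor}}{p_k}\,\sup_\by\P\Bigl\{
\Bigl(\frac{A_{\lceil k/2\rceil}}{kb_k},\frac{S_{\lceil k/2\rceil}}{b_k}\Bigr)\in\Pi+\by\Bigr\}.$$
The first factor is bounded by (W). The random vector converges in law to
$(\int_0^{1/2}L_u\,du,L_{1/2})$. The characteristic function of this limit has the
integrable modulus $\exp(-c\int_0^{1/2}|y_1u+y_2|^\alpha du)$. So the limit has a
bounded density, the distribution functions converge uniformly, and
$\varlimsup\nu_k(\Pi)\le C\,{\rm area}(\Pi)$.

Monotone functions on $\R^2$ are continuous almost everywhere. Write
$\hat u_s:=\hat u_s^{\lambda,T}$. Applying Lemma~\ref{INV} at the scale $k$, along
subsequences on which $\nu_k$ converges, we obtain
$$\varlimsup_{n\to\infty}\biggl|\int_B\Bigl(\frac{u_{n,s}}{\hat u_s(\one)}-H\Bigr)d\nu_k\biggr|
\le C\int_B\Bigl|\frac{\hat u_s(\bz)}{\hat u_s(\one)}-H(\bz)\Bigr|\,d\bz.$$
By Lemma~\ref{RATIO}, the right-hand side tends to zero as $s\to0$.

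Now fix $\delta\in(0,1)$ and combine this with \eqref{box} and Lemma~\ref{DRIFT}. For
a large $K$, all small $s$, and all $n\ge n_0(s)$,
$$1-\delta\le\frac{g_n}{\hat u_s^{\lambda,T}(\one)\;p_k\int_BH\,d\nu_k}\le1+\delta.$$
The same is true with $p_n$ and $\hat u_s^{0,1}$ in place of $g_n$ and
$\hat u_s^{\lambda,T}$. On division the factor $p_k\int_BH\,d\nu_k$ cancels. So
$g_n/p_n$ and $\hat u_s^{\lambda,T}(\one)/\hat u_s^{0,1}(\one)$ differ by a factor of at
most $(1+\delta)/(1-\delta)$. The first ratio does not depend on $s$, and the second
does not depend on $n$. Since $\delta$ is arbitrary, both converge to the same
positive finite limit.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{STABLE}}]
Take $\eps_n\equiv0$ and let $T$ run over $(0,\infty)$. By Proposition~\ref{WINDOW},
the sequence $p_n=G_n(0)$ and the function $y\mapsto\hat h_{y-1}(\one)$ are regularly
varying with the same index. By \eqref{ps}, this index is $-\theta$.

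For $\alpha>1$ we get $\Phi(\lambda)=\Psi(\lambda,1)$ and $D=\Psi(1,\infty)$. The
function $n(\eps):=\min\{n:b_n/n\le\eps\}$ is regularly varying at zero with index
$-\alpha/(\alpha-1)$, and $b_{n(\eps)}/n(\eps)\sim\eps$. Proposition~\ref{WINDOW} allows
any $\eps_n\sim b_n/n$. Therefore $G(-\eps)\sim Dp_{n(\eps)}$, which is regularly
varying with index $\alpha\theta/(\alpha-1)$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{INV}}]
By Skorokhod's invariance principle, the rescaled first coordinate of
$\bZ^{\eps_n}$ converges in law, in the locally uniform topology, to
$x+vu+\lambda u^2/2+\int_0^uL_y\,dy$. For finite $T$, the portmanteau theorem for its
minimum shows that all limit points of our sequence lie in
$[\hat h_T^\lambda(x-,v),\,\hat h_T^\lambda(x,v)]$.

Let $T=\infty$, so that $\alpha>1$ and $\lambda>0$. By (B2) and Potter's bounds,
$\E|S_n|\le Cb_n$. If the walk survives until time $Mn$ but not forever, then its
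second coordinate is negative at some later time. By the maximal inequality for
the reverse submartingale $(|v_n|b_n+|S_j|)/j$, this has probability at most
$$\frac{|v_n|b_n+\E|S_{Mn}|}{\eps_nMn}.$$
The upper limit of this expression in $n$ is $O(M^{1/\alpha-1})$. Since
$\hat h_M^\lambda\searrow\hat h_\infty^\lambda$, letting $M\to\infty$ extends the bounds
on the limit points to $T=\infty$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{GAUGE}}]
We argue in both cases at once and drop the hats. Put $\bo:=\zero$ for the walk
and $\bo:=\one$ for the process, so that $w_n=h_n(\bo)>0$. By \eqref{support} and the
invariance principle, $\P_\bo\{\bZ_i\ge\be_i\}\ge c$ for $i\ge j_1$; for the process,
$j_1=1$ by scaling. Harris' inequality and the Markov property give
\begin{equation}\label{mult}
h_{M+i}^\eps(\bo)\ge c\,w_i\,h_M^\eps(\be_i),\qquad i\ge j_1,\ M\le\infty,\ \eps\ge0.
\end{equation}
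With $\eps=0$, this shows that $h_n(\bz)=O(w_n)$. With $M=N-j$ and $i\ge j$, it gives
the last claim of the lemma.

Fix $\gamma\in(\theta,1)$. By \eqref{mult} and Lemma~\ref{INV} (or scaling),
$$\varliminf_{i\to\infty}w_{Mi}/w_i\ge c\,\hat h_M(\one/2),\qquad M\in\N.$$
By \eqref{ps}, we can fix $M\ge2$ such that $w_{Mi}\ge M^{-\gamma}w_i$ for all large $i$.
Iterating and using monotonicity, we get the first part of (W).
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{RATIO}}]
The denominators are positive by \eqref{ps} and \eqref{forever}. By \eqref{mult},
$c\,\hat u_s^{\lambda,T}/\hat u_s^{\lambda,T}(\one)\in\U_1$ with $c$ independent of $s$.
By Proposition~\ref{UNIQUE}, every sequence $s\to0$ has a subsequence along which
our functions converge to the only $H\in\HH$ with $H(\one)=1$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma~\ref{DRIFT}}]
There is nothing to prove without drift, so let $\alpha>1$ and write $\eps=\eps_n$.
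The quantity $\psi(j):=Q_jh_{N-j}^\eps(\zero)$ is the probability of survival when
the drift is switched on only after time $j$. It is nonincreasing in $j$, and
$\psi(0)=g_n$.

Let $j_0\le j\le j'\le\min\{2j,k\}$, where $j_0$ is large. Put
$u:=Q_{j'-j}h_{N-j'}^\eps$. A delay of the drift by at most $j$ steps is compensated
by adding $\eps j$ to the second coordinate. Hence
$u\le h_{N-j}^\eps\le u^{(0,\eps j)}$. So $cu/g_n\in\U_j$ by Lemma~\ref{GAUGE}, and
$$\psi(j)-\psi(j')\le Q_j\bigl(u^{(0,\eps j)}-u\bigr)(\zero).$$

By \eqref{support} and the invariance principle, \eqref{lowhigh} holds with
$\by=\zero$, $r=b_l$ and a fixed $q$, for all $l\ge l_0$. Take the least $l\ge l_0$
with $b_l\ge\eps j$. Potter's bounds give $\eps j/b_j\le C(j/n)^\zeta$, where
$\zeta:=(1-1/\alpha)/2$. So $l\le j$ if $s$ is small and $j_0\ge l_0$. If $l>l_0$, then
$\eps j>b_{l-1}\ge c\,b_jl/j$. In either case $l/j\le C(1/j+(j/n)^\zeta)$, and
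Lemma~\ref{SMOOTH} with $p=1$ yields
$$\psi(j)-\psi(j')\le Cg_n\bigl(j^{-\eta}+(j/n)^{\zeta\eta}\bigr).$$
Summing over $j=j_0,2j_0,4j_0,\dots$, we get
$\psi(j_0)-\psi(k)\le Cg_n(j_0^{-\eta}+s^{\zeta\eta})$.

It remains to treat the first $j_0$ steps. Now put $u:=h_{N-j_0}^\eps\le Cg_nu_{j_0}^*$.
For large $n$ we have $\bZ_{j_0}^\eps\le\bZ_{j_0}+\one$, and so
$$\psi(0)-\psi(j_0)\le Q_{j_0}(u^\one-u)(\zero)+Cg_n\,
\E_\zero\bigl[u_{j_0}^*(\bZ_{j_0}+\one);\,\Omega_{j_0}^\eps\setminus\Omega_{j_0}\bigr].$$
The first term is at most $Cg_nj_0^{-\eta}$ by \eqref{fixed}. The expectation tends to
zero as $n\to\infty$, by Lemma~\ref{TAILS} and dominated convergence. Letting
$n\to\infty$ and then $j_0\to\infty$, we conclude that
$\varlimsup_n(1-\psi(k)/g_n)\le Cs^{\zeta\eta}$.
\end{proof}

\section{The explicit formulas}\label{Sec Explicit}

\begin{proof}[{\bf Proof of Corollary~\ref{VAR}}]
Here $b_n=\sigma\sqrt n$ and $L$ is a standard Brownian motion. By
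Theorems~\ref{ROOT} and~\ref{STABLE},
$$G_n(\mu)\sim D^{-1}G(\mu-\sigma/\sqrt n)\sim D^{-1}C_X\sqrt\sigma\,n^{-1/4}.$$
So we only need to compute $\Psi$. We have $H(0,1)>0$, because
$\P_{(0,1)}\{\Omega_1,\bZ_1\ge\one\}>0$. By Lemma~\ref{RATIO}, we may therefore replace
$\one$ by $(0,1)$ in Proposition~\ref{WINDOW}. Then \eqref{scaling} gives
$$\Psi(\lambda,T)=\lim_{v\searrow0}\frac{\hat h_{T-v^2}^\lambda(0,v)}{\hat h_{1-v^2}(0,v)}.$$

Start the driftless process at $(0,v)$. Let $\tau$ be the time when its first
coordinate first returns to zero, and let $-Y$ be the second coordinate at that
time. McKean~\cite{McKean} showed that $(\tau,Y)$ has the density
$$\frac{3y}{\pi\sqrt2\,u^2}\,e^{-2(v^2-vy+y^2)/u}
\int_0^{4vy/u}\frac{e^{-3r/2}}{\sqrt{\pi r}}\,dr,\qquad u,y>0.$$
Divided by $\sqrt v$, this density is at most $Cy^{3/2}u^{-5/2}e^{-3y^2/(2u)}$. As
$v\to0$, it converges to a constant multiple of
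$\omega(u,y):=y^{3/2}u^{-5/2}e^{-2y^2/u}$. By the Cameron--Martin formula,
$$\hat h_T^\lambda(0,v)=\E\bigl[1-e^{-\lambda(v+Y)-\lambda^2\tau/2}\,\I_{\{\tau\le T\}}\bigr].$$
Dropping $v$ from the exponent changes this by $O(v)$. Dominated convergence gives
$$\Psi(\lambda,T)=\frac{\iint\bigl(1-e^{-\lambda y-\lambda^2u/2}\,\I_{\{u\le T\}}\bigr)\,\omega\,du\,dy}
{\iint\I_{\{u>1\}}\,\omega\,du\,dy}.$$
The substitution $y=x\sqrt u$ shows that the denominator is $2^{-9/4}\Gamma(1/4)$.
This proves the formula for $\Phi(\lambda)=\Psi(\lambda,1)$. For $(\lambda,T)=(1,\infty)$,
integrate the numerator in $u$ first. It equals
$$\frac{\sqrt\pi}{2^{5/2}}\int_0^\infty y^{-3/2}\bigl(1-(1+2y)e^{-3y}\bigr)\,dy=\frac\pi{\sqrt6}.$$
Hence $D=2^{7/4}\pi/(\sqrt3\,\Gamma(1/4))$.
\end{proof}

We end with the order statistics.

\begin{proof}[{\bf Proof of Theorem~\ref{ORDER}}]
Assume $t>0$. Let $\Delta_k$ be the set of $0<y_1<\dots<y_k$ for which
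$\sum_{i=1}^j(y_i-i)$ is nonnegative for $j<k$ and negative for $j=k$. On $\Delta_k$
we have $y_k<k$, so the volume of $\Delta_k$ is at most $k^k/k!\le e^k$.

Take $y_i=S_i/t$ for the standard exponential walk, and decompose according to the
first negative sum. By \eqref{old},
\begin{equation}\label{taylor}
1-\sum_{j\ge0}\beta_jt^j=\sum_{k=1}^n\int_{\Delta_k}t^ke^{-ty_k}\,dy+O(t^{n+1}),\qquad t\searrow0.
\end{equation}
Next take $y_i=nU_{i,n}/t$. These points lie in $[0,n/t]$, and $y_k<k\le n/t$ on
$\Delta_k$ because $t\le1$. The same decomposition shows that the complement of the
event in the theorem has probability
\begin{equation}\label{binom}
\sum_{k=1}^n\int_{\Delta_k}\frac{n!}{(n-k)!}\Bigl(\frac tn\Bigr)^k
\Bigl(1-\frac{ty_k}n\Bigr)^{n-k}dy.
\end{equation}
Consider the linear map on power series that multiplies $t^j$ by
$n!/((n-j)!\,n^j)$ for $j\le n$ and by zero for $j>n$. By the binomial theorem, it
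sends each integrand in \eqref{taylor} to the corresponding integrand in
\eqref{binom}. Applying it to both sides of \eqref{taylor} proves the theorem.
\end{proof}

\end{document}
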